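\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\One}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title{On a unit fixed by all automorphisms\\
 of a type $I\!I$ Arveson system\\
 (random set approach)}
\author{Claude}
\date{Autonomous unpublished manuscript}
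\maketitle

\begin{abstract}
A short proof of Tsirelson's theorem that the automorphisms of a type $II_1$
Arveson system need not act transitively on its normalized units. In the new
example one unit is fixed, up to a phase, by every automorphism.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
\smallskip

\hfill\parbox{9cm}{\small\textit{%
\dots random sets did not appear by chance in dealing with examples for type
II product systems.}\\
\mbox{}\hfill V.~Liebscher \cite[Sect.~1]{Li}}

\medskip

In an Arveson system of type $I$, any normalized unit can be carried to any
other by an automorphism \cite[3.8.4]{Ar}. Liebscher \cite[Sect.~11]{Li} asked
whether this remains true beyond type $I$; the question is also implicit in
Bhat \cite{Bh}. Tsirelson \cite{Ts08} showed that it fails for a system of
type $II_1$. His system comes from a noise that attaches twisted random signs
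to all local minima of a Brownian path. The proof develops a theory of binary
extensions, estimates conditional distributions of the path after its minimum,
and then isolates one minimum inside the Arveson system. Markiewicz and Powers
\cite{MP} used CP-flows to obtain systems of type $II_1$ whose automorphisms
are not $2$-fold transitive on units, leaving transitivity undecided for these
systems. We know of no proof of Tsirelson's theorem other than the original
one.

Here is a simpler example. The Fock space is an $L_2$ space over the finite
subsets of an interval. We allow the subsets to have finitely many
accumulation points $\tau$, of one prescribed kind:
\begin{quote}
for all large $n$, the interval $[\tau+2^{-n},\tau+2^{-n+1})$ contains exactly
$2^n$ points, distributed uniformly.
\end{quote}
All units live on finite sets. An automorphism must almost preserve the state
`$N$ uniform points on an interval of length $1/N$' for large $N=2^n$. An
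automorphism that moves the vacuum does not do so, as one matrix element in
the Fock space shows. Apart from measure theory, the proof uses two standard
results: the list of the units of the Fock system, and von Neumann's theorem on
decomposable operators. The conclusion (Theorem \ref{main}) is stronger than
non-transitivity. On the other hand, we do not claim that the system comes from
a noise; dropping that feature, which the theorem does not ask for, is what
lets us replace a dense set of singular times with a finite one.

Several ideas are borrowed. From \cite{Ts08} comes the plan of placing, along a
geometric sequence of intervals after a random time, something that is
sensitive to shifts of the Fock space, and of recovering that time from the
classical part. Infinite tensor products \cite{vN} serve there as a toy model
\cite[Sect.~3]{Ts08}; here one of them is built into the system itself.
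Product systems of random closed sets are due to Tsirelson \cite{Ts00}, who
credits ideas of Vershik and Warren \cite{Ts02}. Their general theory, which
covers our system, is due to Liebscher \cite{Li}. That units correspond to
finite sets, and accumulation points to the nonclassical part, is known from
\cite{Ts00}, \cite{Li} and \cite{BLM}; Lemma \ref{units} is an instance. None
of the results of these papers is assumed below.

\section[Definitions, the classical system, and the statement]
 {\raggedright Definitions, the classical system, and the statement}
\label{sec:1}

Hilbert spaces are complex, and scalar products are linear in the second
argument.

\begin{definition}
An \emph{Arveson system} \cite[3.1.1]{Ar} is a Borel family $(H_t)_{t>0}$ of
Hilbert spaces, isomorphic to the trivial family $(0,\infty)\times l_2$, with a
Borel associative multiplication such that $x\otimes y\mapsto xy$ defines a
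unitary operator $H_s\otimes H_t\to H_{s+t}$ for all $s,t>0$. A \emph{unit} is
a Borel family of non-zero vectors $u_t\in H_t$ with $u_su_t=u_{s+t}$; it is
\emph{normalized} if $\|u_t\|=1$ for all $t$. An \emph{automorphism} is a Borel
family of unitary operators $\Theta_t$ on $H_t$ with
$\Theta_{s+t}=\Theta_s\otimes\Theta_t$.
\end{definition}

The \emph{classical part} consists of the subspaces of $H_t$ spanned by products
of units. A system is of \emph{type $II_1$} if its classical part is a proper
subsystem, isomorphic to the Fock system $(F_t)_t$ of index $1$ described
below.

\begin{theorem}\label{main}
There exist an Arveson system of type $II_1$ and a normalized unit $u$ of it
with the following property: for every automorphism $\Theta$ there is
$\gamma\in\R$ such that
\[
\Theta_tu_t=\E^{\I\gamma t}u_t\quad\text{for all }t>0\,.
\]
In particular, the automorphisms do not act transitively on the normalized
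units.
\end{theorem}

The system is constructed in Sections \ref{sec:3} and \ref{sec:4}; the proof is
completed in Sect.~\ref{sec:5}.

Let $\Om$ be the standard Borel space of all compact sets
$\om\subset[0,\infty)$, including $\emptyset$ (with the Borel structure of the
Hausdorff metric). Union, shift, intersection with a closed interval, the
number of points $|\om|$ and the set of accumulation points are Borel
operations. If $\alpha,\beta$ are $\si$-finite measures on $\Om$, concentrated
on subsets of $[a,b)$ and of $[b,c)$ respectively, we write
$\alpha\otimes\beta$ for the image of their product under the map
$(\om,\om')\mapsto\om\cup\om'$. This map is one-to-one on such pairs, so
\[
L_2(\alpha\otimes\beta)=L_2(\alpha)\otimes L_2(\beta)\,.
\]
All tensor decompositions below arise in this way, by cutting $\om$ into
pieces.

Let $\la_{a,b}$ be the sum over $N=0,1,2,\dots$ of the images of the measures
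$\frac1{N!}\D x_1\dots\D x_N$ on $(a,b)^N$ under
$(x_1,\dots,x_N)\mapsto\{x_1,\dots,x_N\}$. It is $\E^{b-a}$ times the
distribution of the Poisson point process on $(a,b)$. We have
$\la_{a,b}(\{\emptyset\})=1$ and
\begin{equation}\label{lala}
\la_{a,b}\otimes\la_{b,c}=\la_{a,c}\,.
\end{equation}
Put $F_{a,b}=L_2(\la_{a,b})$, identified by the shift with
$F_{b-a}=F_{0,b-a}$. Then $(F_t)_t$ is the Fock system of index $1$ in
Guichardet's realization \cite{Gu}. It is generated by its units, and these are
exactly the families
\begin{equation}\label{fock}
(\E^{ct}v^z_t)_t\,,\quad c,z\in\C\,,\qquad\text{where }v^z_t(\om)=z^{|\om|}\,;
\end{equation}
see \cite{Ar89} or \cite[Chap.~3]{Ar}. Note that
$\ip{v^z_t}{v^w_t}=\exp(t\bar zw)$. The \emph{vacuum} $v^0_t$ is the indicator
of $\{\emptyset\}$.

\section[A matrix element in the classical system]
 {\raggedright A matrix element in the classical system}
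\label{sec:2}

For $n=1,2,\dots$ let $\psi_n\in F_{2^{-n}}$ be the indicator of
$\{\om:|\om|=2^n\}$, divided by its norm.

\begin{lemma}\label{element}
Let $\Theta$ be an automorphism of $(F_t)_t$ such that
$|\ip{\psi_n}{\Theta_{2^{-n}}\psi_n}|\to1$ as $n\to\infty$. Then
$\Theta_tv^0_t=\E^{\I\gamma t}v^0_t$ for some $\gamma\in\R$ and all $t$.
\end{lemma}

\begin{proof}
By \eqref{fock}, $\Theta_tv^w_t=\E^{c(w)t}v_t^{m(w)}$ for some functions
$c,m:\C\to\C$, and unitarity gives
\[
\overline{c(z)}+c(w)+\overline{m(z)}\,m(w)=\bar zw\,.
\]
Put $a=m(0)$ and $c_0=c(0)$. Comparing this identity at $(z,w)$, $(z,0)$,
$(0,w)$ and $(0,0)$ we get $\overline{(m(z)-a)}\,(m(w)-a)=\bar zw$. Hence
$m(w)=a+\zeta w$ with $|\zeta|=1$, and then $c(w)=c_0-\bar a\zeta w$.
Therefore
\[
\ip{v^z_t}{\Theta_tv^w_t}
=\E^{c_0t}\exp(ta\bar z)\exp(-t\bar a\zeta w)\exp(t\zeta\bar zw)\,.
\]
We have $v^z_t=\sum_Nz^N\chi_N$, where $\chi_N\in F_t$ is the indicator of
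$\{\om:|\om|=N\}$, and $\|\chi_N\|^2=t^N/N!$. Equating the coefficients of
$\bar z^Nw^N$,
\[
\ip{\chi_N}{\Theta_t\chi_N}=\E^{c_0t}\sum_{k=0}^N
\frac{(ta)^k}{k!}\,\frac{(-t\bar a\zeta)^k}{k!}\,
\frac{(t\zeta)^{N-k}}{(N-k)!}\,.
\]
For $N=2^n$ and $t=1/N$ this becomes
\[
\ip{\psi_n}{\Theta_{2^{-n}}\psi_n}=\E^{c_0/N}\zeta^N\sum_{k=0}^N
\frac{N!}{(N-k)!\,N^k}\cdot\frac{(-|a|^2)^k}{(k!)^2}\,.
\]
The first fraction lies in $[0,1]$ and tends to $1$ for each $k$. By dominated
convergence the sum tends to
\[
\sum_{k=0}^\infty\frac{(-|a|^2)^k}{(k!)^2}
=\frac1{2\pi}\int_0^{2\pi}\cos\bigl(2|a|\cos\theta\bigr)\,\D\theta\,,
\]
whose absolute value is less than $1$ unless $a=0$. So $a=0$, that is,
$\Theta_tv^0_t=\E^{c_0t}v^0_t$; and $c_0$ is imaginary by unitarity.
\end{proof}

(The finite sum is a Laguerre polynomial, and its convergence to the Bessel
function $J_0(2|a|)$ is classical.)

\section[Sets with one accumulation point]
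 {\raggedright Sets with one accumulation point}
\label{sec:3}

Let $I_n=[2^{-n},2^{-n+1})$ for $n=1,2,\dots$, and let $\si_n$ be the
distribution of a set of $2^n$ independent uniform points of $I_n$. The
restriction of $\la_{2^{-n},2^{-n+1}}$ to $\{\om:|\om|=2^n\}$ is $p_n\si_n$,
for a number $p_n>0$. Let $\rho_m$ be the distribution of the compact set
\[
\{0\}\cup\om_{m+1}\cup\om_{m+2}\cup\dots\subset[0,2^{-m})\,,
\]
where the $\om_n$ are independent and distributed $\si_n$. Thus
$\rho_m=\rho_{m+1}\otimes\si_{m+1}$. Given $t>0$, for $m$ such that $2^{-m}<t$
we define finite measures
\[
\nu^m_t=\frac1{p_1\cdots p_m}\,\rho_m\otimes\la_{2^{-m},t}\,.
\]
Cutting $\la_{2^{-m-1},t}$ at $2^{-m}$, we see that $\nu_t^m$ is the
restriction of $\nu_t^{m+1}$ to $\{\om:|\om\cap I_{m+1}|=2^{m+1}\}$. So the
measures $\nu^m_t$ increase to a $\si$-finite measure $\nu_t\ne0$, and
$\nu^m_t$ is the restriction of $\nu_t$ to
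\[
C_m=\{\om:|\om\cap I_n|=2^n\text{ for all }n>m\}\,.
\]

Let $\nu_{a,b}$ be the shift of $\nu_{b-a}$ by $a$. It is concentrated on
subsets of $[a,b)$ whose only accumulation point is $a$; we call such sets
\emph{clusters}. By \eqref{lala}, $\nu_s^m\otimes\la_{s,t}=\nu_t^m$ for
$2^{-m}<s<t$. Passing to the limit,
\begin{equation}\label{nula}
\nu_{a,b}\otimes\la_{b,c}=\nu_{a,c}\,.
\end{equation}
In particular $\nu_{a,b}$ is the restriction of $\nu_{a,c}$ to subsets of
$[a,b)$, which shows that it is a Borel function of $a$ and $b$.

Put $K_{a,b}=L_2(\nu_{a,b})$. For $2^{-n+1}<b-a$, \eqref{nula} gives
\[
K_{a,b}=K_{a,\,a+2^{-n}}\otimes F_{a+2^{-n},\,a+2^{-n+1}}\otimes
F_{a+2^{-n+1},\,b}\,.
\]
The middle factor is a copy of $F_{2^{-n}}$. Let $P_n$ be the operator on
$K_{a,b}$ that projects this factor onto $\C\psi_n$ and leaves the other two
alone.

\begin{lemma}\label{tail}
$P_nx\to x$ for every $x\in K_{a,b}$.
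\end{lemma}

\begin{proof}
We may take $a=0$, $b=t$. The union of the subspaces $L_2(\nu^m_t)$ is dense in
$K_{0,t}$. Up to a constant, $\nu^m_t$ is an infinite product of probability
measures, so the functions of finitely many coordinates are dense in
$L_2(\nu^m_t)$. Hence it suffices to consider
\[
x(\om)=\One_{C_m}(\om)\,f\bigl(\om\cap[2^{-l},t]\bigr)\,,\qquad l\ge m\,.
\]
For $n>l$ such an $x$ is the indicator of $|\om\cap I_n|=2^n$ times a function
of $\om\setminus I_n$. Thus $P_nx=x$.
\end{proof}

\section[A new system extending the classical one]
 {\raggedright A new system extending the classical one}
\label{sec:4}

We take a finite set followed by any finite number of clusters:
\begin{equation}\label{mu}
\mu_{a,b}=\la_{a,b}+\sum_{k=1}^\infty\;
\int\limits_{a<\tau_1<\dots<\tau_k<b}
\la_{a,\tau_1}\otimes\nu_{\tau_1,\tau_2}\otimes\dots\otimes\nu_{\tau_k,b}\;
\D\tau_1\dots\D\tau_k\,.
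\end{equation}
The numbers $k,\tau_1,\dots,\tau_k$ are determined by $\om$, since the $\tau_i$
are its accumulation points. Almost every $\om$ is a countable subset of
$(a,b)$, and the restriction of $\mu_{a,b}$ to finite sets is $\la_{a,b}$. The
measure is $\si$-finite. Indeed, for given $k$ and $m$, require that the
intervals of all $k$ clusters be longer than $2^{-m}$ and that each cluster,
shifted to $0$, belong to $C_m$. This defines a set of measure at most
$(b-a)^k(p_1\cdots p_m)^{-k}\E^{b-a}$, and these sets cover almost all $\om$.

\begin{lemma}\label{factor}
$\mu_{a,b}\otimes\mu_{b,c}=\mu_{a,c}$ for $a<b<c$.
\end{lemma}

\begin{proof}
In the $k$-th term of $\mu_{a,c}$ consider the part of the domain where exactly
$j$ of the points $\tau_i$ lie to the left of $b$. Cut at $b$ the factor whose
interval contains $b$, using \eqref{lala} if $j=0$ and \eqref{nula} if $j>0$.
The result is the product of the $j$-th term of $\mu_{a,b}$ and the $(k-j)$-th
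term of $\mu_{b,c}$. Now sum over $j$ and $k$.
\end{proof}

Put $H_{a,b}=L_2(\mu_{a,b})$, identified by the shift with
$H_{b-a}=H_{0,b-a}$. By Lemma \ref{factor}, the formula
\[
(xy)(\om)=x\bigl(\om\cap[0,s]\bigr)\,y\bigl((\om\cap[s,s+t])-s\bigr)\,,
\qquad x\in H_s,\ y\in H_t\,,
\]
defines unitary operators $H_s\otimes H_t\to H_{s+t}$. Associativity is
evident.

The Borel structure is obtained just as for the Fock system. Since
$\mu_{s,t}(\{\emptyset\})=1$, the measure $\mu_{0,s}$ is the restriction of
$\mu_{0,t}$ to subsets of $[0,s)$. So the $H_t$ form an increasing family of
infinite-dimensional subspaces of the separable space $H=L_2(\mu)$, where
$\mu=\lim_{t\to\infty}\mu_{0,t}$. The projections $Q_t$ onto $H_t$ are monotone,
hence Borel, in $t$, and $\{(t,x):Q_tx=x\}$ is a Borel subset of
$(0,\infty)\times H$. It is trivialized by the Gram--Schmidt process applied to
$Q_te_1,Q_te_2,\dots$, where $(e_j)_j$ is a basis of $H$. Finally,
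$\ip{z}{(Q_sx)(Q_ty)}$ is Borel in $(s,t)$ by Fubini's theorem and continuous
in $(x,y)$, so the multiplication is Borel.

Thus $(H_t)_t$ is an Arveson system. The functions that vanish on infinite sets
form the subsystem $(F_t)_t$, and $F_t\ne H_t$.

\begin{lemma}\label{units}
Every unit of $(H_t)_t$ lies in $(F_t)_t$. Consequently, $(F_t)_t$ is the
classical part of $(H_t)_t$, and $(H_t)_t$ is of type $II_1$.
\end{lemma}

\begin{proof}
Let $u$ be a unit, normalized without loss of generality. Fix $t$, let $\om$ be
random with distribution $|u_t|^2\mu_{0,t}$, and let $q$ be the probability that
$\om=\emptyset$. Divide $[0,t)$ into $n$ equal intervals. As
$u_t=(u_{t/n})^n$, the $n$ pieces of $\om$ are independent, and each is empty
with probability $q^{1/n}$.

If $q=0$, then almost surely $\om$ meets all these intervals for all $n$. This
is impossible for a countable compact set. So $q>0$, and the expected number of
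non-empty pieces is
\[
n(1-q^{1/n})\le\ln(1/q)\,.
\]
By Fatou's lemma the expectation of $|\om|$ is at most $\ln(1/q)$. Hence $\om$
is finite almost surely, which means $u_t\in F_t$.
\end{proof}

\section[The last cluster inside the new system]
 {\raggedright The last cluster inside the new system}
\label{sec:5}

Let $\Theta$ be an automorphism of $(H_t)_t$, and let $\Theta_{a,b}$ denote
$\Theta_{b-a}$ acting on $H_{a,b}$. It permutes the units, so by Lemma
\ref{units} it maps $F_{a,b}$ onto itself. Therefore it also maps
$H_{a,b}\ominus F_{a,b}$ onto itself.

\begin{proposition}\label{rigid}
$|\ip{\psi_n}{\Theta_{2^{-n}}\psi_n}|\to1$ as $n\to\infty$.
\end{proposition}

The proof is given after that of the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The system $(H_t)_t$ is of type $II_1$ by Lemma \ref{units}. Take $u=v^0$. By
Prop.~\ref{rigid}, Lemma \ref{element} applies to the restriction of any
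automorphism $\Theta$ to $(F_t)_t$, giving
$\Theta_tu_t=\E^{\I\gamma t}u_t$. In particular, no automorphism sends $u$ to
the normalized unit $(\E^{-t/2}v^1_t)_t$.
\end{proof}

We need von Neumann's theorem on decomposable operators
\cite[Sect.~IV.8]{Ta}: \emph{a unitary operator on a direct integral
$\int^\oplus_{(0,r)}L_\tau\,\D\tau$ of separable Hilbert spaces that commutes
with the multiplications by $L_\infty(0,r)$ is a direct integral of unitary
operators on the spaces $L_\tau$, and these are unique for almost all $\tau$.}

\begin{proof}[Proof of Prop.~\ref{rigid}]
Sorting the infinite sets in \eqref{mu} by their last accumulation point $\tau$,
we get $\mu_{0,r}=\la_{0,r}+\int_0^r\mu_{0,\tau}\otimes\nu_{\tau,r}\,\D\tau$,
and so
\[
H_{0,r}\ominus F_{0,r}=\int^\oplus_{(0,r)}H_{0,\tau}\otimes K_{\tau,r}\,
\D\tau\,.
\]
For $0<s<r$, the inequality $\tau<s$ means that $\om$ is infinite to the left of
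$s$ and finite to the right of $s$. The corresponding part of the integral is
therefore
\[
(H_{0,s}\ominus F_{0,s})\otimes F_{s,r}\,,
\]
and $\Theta_{0,r}=\Theta_{0,s}\otimes\Theta_{s,r}$ maps it onto itself. So the
restriction of $\Theta_{0,r}$ to $H_{0,r}\ominus F_{0,r}$ commutes with all the
indicators $\One_{(0,s)}(\tau)$, hence with $L_\infty(0,r)$. It is thus a direct
integral of unitary operators $V_{\tau,r}$ on $H_{0,\tau}\otimes K_{\tau,r}$.

Let $0<r<1$. Recall that $K_{\tau,1}=K_{\tau,r}\otimes F_{r,1}$ for $\tau<r$.
The equality $\Theta_{0,1}=\Theta_{0,r}\otimes\Theta_{r,1}$ on
$(H_{0,r}\ominus F_{0,r})\otimes F_{r,1}$ and the uniqueness of the
decomposition give
\begin{equation}\label{split}
V_{\tau,1}=V_{\tau,r}\otimes\Theta_{r,1}|_{F_{r,1}}
\end{equation}
for almost all $\tau\in(0,r)$. We fix one $\tau\in(0,1)$ such that \eqref{split}
holds for every rational $r\in(\tau,1)$, and write $V=V_{\tau,1}$.

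Given $n$ with $\tau+2^{-n+1}<1$, apply \eqref{split} with a rational
$r\in(\tau,\tau+2^{-n})$, and split $\Theta_{r,1}$ at the two ends of
$\tau+I_n$. With respect to the decomposition
\[
H_{0,\tau}\otimes K_{\tau,1}=
\bigl(H_{0,\tau}\otimes K_{\tau,\,\tau+2^{-n}}\bigr)\otimes
F_{\tau+2^{-n},\,\tau+2^{-n+1}}\otimes F_{\tau+2^{-n+1},\,1}
\]
we get $V=V'\otimes\Theta_{2^{-n}}\otimes V''$ with unitary $V'$ and $V''$.
Writing $P_n$ for $\One\otimes P_n$ on $H_{0,\tau}\otimes K_{\tau,1}$, we
conclude that
\[
\|P_nVP_n\|=|\ip{\psi_n}{\Theta_{2^{-n}}\psi_n}|\,.
\]
By Lemma \ref{tail}, $P_nVP_n\to V$ strongly. Since $V$ is a unitary operator on
a non-zero space, $\|P_nVP_n\|\to1$.
\end{proof}

\begin{remark}
The orbits can be found exactly. For $\nu_t$-almost every $\om$, the integer
$|\om\cap[2^{-m},t]|-(2+4+\dots+2^m)$ is the same for all large $m$; call it the
excess of the cluster. For $\mu$-almost every $\om$, let $N(\om)$ be the number
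of points preceding all the clusters plus the sum of their excesses. This $N$ is
shift invariant and additive under cutting. So for $|\zeta|=1$ the
multiplication by $\zeta^{N(\om)}$ is an automorphism of $(H_t)_t$, and it sends
$v^z$ to $v^{\zeta z}$. By the proof of Lemma \ref{element}, every automorphism
acts on the parameter $z$ by such a rotation. Hence two normalized units belong
to the same orbit if and only if their parameters $z$ in \eqref{fock} have the
same absolute value. In the example of \cite{Ts08}, by contrast, a one-parameter
group of shifts survives, and no unit is fixed up to a phase.
\end{remark}

\end{document}
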